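\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ovv}{\overline}

\begin{document}

\title[A short proof of explicit convergence to equilibrium]{A short proof of explicit exponential convergence to equilibrium for detailed balanced reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fellner and Tang derived an explicit entropy entropy-dissipation estimate for mass action reaction-diffusion systems with detailed balance from two assumed inequalities. We prove this estimate by integrating one pointwise Lipschitz inequality. The proof uses only the first of their assumptions and gives the rate in closed form. A single sign argument then covers both of their model systems. Independently of this, we verify the remaining assumption, with an explicit constant, for every detailed balanced network without boundary equilibria.
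\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with computable rates of equilibration for reversible chemical reactions coupled with diffusion. Its purpose is a short proof of the results of Fellner and Tang \cite{FT17}.

Let the substances $\mathcal C_1,\dots,\mathcal C_I$ take part in the reactions
\[
\alpha^r_1\mathcal C_1+\dots+\alpha^r_I\mathcal C_I\ \rightleftharpoons\ \beta^r_1\mathcal C_1+\dots+\beta^r_I\mathcal C_I,\qquad r=1,\dots,R,
\]
with distinct vectors $\alpha^r,\beta^r\in(\{0\}\cup[1,\infty))^I$ and rate constants $k^r_f,k^r_b>0$. Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain with $|\Omega|=1$, and let $d_1,\dots,d_I>0$. Writing $c^\alpha=\prod_i c_i^{\alpha_i}$, we consider
\begin{equation}\label{sys}
\partial_tc_i-d_i\Delta c_i=\sum_{r=1}^R(\beta^r_i-\alpha^r_i)\bigl(k^r_fc^{\alpha^r}-k^r_bc^{\beta^r}\bigr),\qquad i=1,\dots,I,
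\end{equation}
with homogeneous Neumann boundary conditions and initial data $c_0\ge0$.

Let $W$ be the matrix with rows $\beta^r-\alpha^r$, and let the rows of $\mathbb Q$ be a basis of $\ker W$. The conservation laws confine the average $\ovv c=\int_\Omega c\,dx$ to the class
\[
\PP=\{y\in[0,\infty)^I:\ \mathbb Qy=\mathbf M\},\qquad \mathbf M=\mathbb Q\,\ovv{c_0}.
\]
The difference of two points of $\PP$ lies in the range of $W^\top$. An \emph{equilibrium} is a point of $\PP$ at which the right-hand side of \eqref{sys} vanishes. The two structural assumptions are the following.
\begin{itemize}
\item[(\textbf{A1})] \emph{Detailed balance.} There is a $c_\infty\in\PP\cap(0,\infty)^I$ with $\kappa_r:=k^r_fc_\infty^{\alpha^r}=k^r_bc_\infty^{\beta^r}$ for all $r$.
\item[(\textbf{A2})] \emph{No boundary equilibria.} No equilibrium has a vanishing component.
\end{itemize}

Put $h(a|b)=a\log(a/b)-a+b$, with $h(0|b)=b$. The relative entropy and its dissipation are
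\begin{align*}
\E(c|c_\infty)&=\sum_{i}\int_\Omega h(c_i|c_{i,\infty})\,dx,\\
\D(c)&=\sum_{i}d_i\int_\Omega\frac{|\nabla c_i|^2}{c_i}\,dx+\sum_{r}\int_\Omega\bigl(k^r_fc^{\alpha^r}-k^r_bc^{\beta^r}\bigr)\log\frac{k^r_fc^{\alpha^r}}{k^r_bc^{\beta^r}}\,dx .
\end{align*}
Both take values in $[0,\infty]$, and $|\nabla c_i|^2/c_i$ stands for $4|\nabla\sqrt{c_i}|^2$. The entropy method asks for an \emph{entropy entropy-dissipation (EED) estimate}
\begin{equation}\label{EED}
\D(c)\ge\lambda\,\E(c|c_\infty).
\end{equation}
In \cite{FT17} the rates are normalised to $k^r_f=k^r_b$, and the right-hand side is written with $\E(c)-\E(c_\infty)$, where $\E(c)=\E(c|\one)$ and $\one=(1,\dots,1)$. This is the same quantity. Indeed, the two differ by $(\ovv c-c_\infty)\cdot\log c_\infty$, which vanishes for $\ovv c\in\PP$ because then $W\log c_\infty=0$.

As in \cite{FT17}, the theory of solutions is quoted. It plays no part in the proof of \eqref{EED}.

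\begin{proposition}[Fischer \cite{Fi15,Fi17}]\label{prop:sol}
Assume $(\mathbf{A1})$ and $\E(c_0|c_\infty)<\infty$. Then \eqref{sys} has a global nonnegative renormalised solution in the sense of \cite{Fi15}. Weak solutions are renormalised solutions. Every renormalised solution satisfies $\ovv c(t)\in\PP$ for a.e.\ $t$, and
\begin{equation}\label{law}
\E(c(t)|c_\infty)+\int_s^t\D(c(\tau))\,d\tau\le\E(c(s)|c_\infty)
\end{equation}
for $s=0$ and a.e.\ $s>0$, and for a.e.\ $t>s$.
\end{proposition}

(The case $s>0$ is the case $s=0$ for the solution restarted at time $s$.)

\medskip
Estimates of the form \eqref{EED} were first obtained by compactness, see \cite{GGH96}. Explicit constants for particular reactions go back to Desvillettes and Fellner \cite{DF06,DF08}; see also \cite{FL16,PSZ17}. Mielke, Haskovec and Markowich \cite{MHM15} treated general networks by a convexification argument, which in general does not give a value of $\lambda$.

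The main result of \cite{FT17}, Theorem 1.4 there, gives an explicit $\lambda$ under two hypotheses. To state them, define $F=(F_1,\dots,F_R)$ by
\[
F_r(u)=u^{\alpha^r}-u^{\beta^r},\qquad u\in[0,\infty)^I .
\]
Roots and quotients of vectors are taken componentwise, and $|\cdot|$ is the Euclidean norm. The first hypothesis is that, for a given large $K$, there is an $H>0$ (called $H_4$ in \cite{FT17}) with
\begin{equation}\label{H}
|F(z)|^2\ge H|z-\one|^2\qquad\text{whenever } z=\sqrt{y/c_\infty},\quad y\in\PP\cap[0,K]^I .
\end{equation}
The second is that, for some $\varepsilon,H_5>0$,
\begin{equation}\label{H5}
\sum_i\|\nabla\sqrt{c_i}\|_{L^2}^2+\Bigl|F\Bigl(\ovv{\sqrt c}\Bigr)\Bigr|^2\ge H_5\qquad\text{whenever }\min_i\ovv{c_i}\le\varepsilon^2 .
\end{equation}
In \cite{FT18} the same authors removed \eqref{H5} and allowed complex balance. That is the simplest general proof with explicit constants that we know, and the closest to ours. Both proofs first pass from the reaction dissipation to the reaction terms at the \emph{average of the square roots}. This takes a decomposition of $\Omega$, Poincar\'e's inequality and an absorption argument. A second estimate then moves to the \emph{square root of the averages}, where \eqref{H} applies.

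Our proof compares $\sqrt{c(x)}$ with $\sqrt{\ovv c}$ from the start. Their squared distance is at most the entropy density relative to $\ovv c$, which the logarithmic Sobolev inequality already controls. The average of the square roots never appears, and both estimates are replaced by the pointwise Lemma \ref{lem:key}.

\medskip
Throughout, $C_{LSI}=C_{LSI}(\Omega)$ is the constant in \eqref{LSI} below, and
\[
d=\min_id_i,\qquad \kappa=\min_r\kappa_r,\qquad c_*=\min_ic_{i,\infty},\qquad \gamma=\max_r\max\Bigl\{\sum_i\alpha^r_i,\ \sum_i\beta^r_i\Bigr\}\ge1 .
\]
All our rates are values of the function
\begin{equation}\label{rate}
\Lambda(H,K)=\min\left\{\frac{d\,C_{LSI}\,H}{H+8R\gamma^2(4K/c_*)^\gamma},\ \frac{\kappa H}{2K}\right\}.
\end{equation}

We begin with the two model systems of \cite{FT17},
\begin{equation}\label{models}
\alpha_1\mathcal A_1+\dots+\alpha_p\mathcal A_p\rightleftharpoons\beta_1\mathcal B_1+\dots+\beta_q\mathcal B_q
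\qquad\text{and}\qquad
\mathcal C_1+\mathcal C_2\rightleftharpoons\mathcal C_3\rightleftharpoons\mathcal C_4+\mathcal C_5 .
\end{equation}
They are the cases $R=1$ and $R=2$ of a chain
\begin{equation}\label{chain}
\sum_{i\in J_0}a_i\mathcal C_i\ \rightleftharpoons\ \sum_{i\in J_1}a_i\mathcal C_i\ \rightleftharpoons\ \cdots\ \rightleftharpoons\ \sum_{i\in J_R}a_i\mathcal C_i,
\end{equation}
where $J_0,\dots,J_R$ partition $\{1,\dots,I\}$ into nonempty blocks and all $a_i\ge1$. The conserved masses of \eqref{chain} are
\begin{equation}\label{masses}
M_{i_0,\dots,i_R}=\sum_{\nu=0}^R\frac{\ovv{c_{i_\nu}}}{a_{i_\nu}},\qquad i_\nu\in J_\nu .
\end{equation}
We write $M_{\min}$ and $M_{\max}$ for the smallest and the largest of them.

\begin{theorem}[Convergence to equilibrium for the model systems]\label{thm:chain}
Consider \eqref{chain} with any positive rate constants and with prescribed positive masses \eqref{masses}. Then $(\mathbf{A1})$ and $(\mathbf{A2})$ hold, and $c_\infty$ is the only equilibrium. Put $K=\gamma M_{\max}$ and $\lambda=\Lambda(1/(IR),K)$. Then \eqref{EED} holds for every nonnegative $c\in L^1(\Omega)^I$ with these masses. Every renormalised solution with these masses and finite initial entropy satisfies
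\begin{equation}\label{decay}
\sum_i\|c_i(t)-c_{i,\infty}\|_{L^1}^2\le4K\,\E(c_0|c_\infty)\,e^{-\lambda t}\qquad\text{for a.e. }t>0 .
\end{equation}
\end{theorem}

This gives Theorems 1.2 and 1.3 of \cite{FT17}. The second of these also records that the enzyme system has global $L^p$-weak solutions, satisfying \eqref{law} with equality, for data in $L^p$ with $p>2$ close to $2$. That fact is taken there from \cite{CDF14,DFPV07}, and we do not reprove it. Such solutions are continuous in time with values in $L^1$, so they satisfy \eqref{decay} for all $t$.

Theorem \ref{thm:chain} rests on our main result, which is \cite[Theorem 1.4]{FT17} without hypothesis \eqref{H5}.

\begin{theorem}[The EED estimate for general networks]\label{thm:main}
Assume $(\mathbf{A1})$, let $K\ge\max_ic_{i,\infty}$, and suppose that \eqref{H} holds. Then \eqref{EED} holds with $\lambda=\Lambda(H,K)$ for every nonnegative $c\in L^1(\Omega)^I$ with $\ovv c\in\PP\cap[0,K]^I$.
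\end{theorem}

\begin{remark}[The role of $K$]
If $\PP$ is bounded, then $K$ can be chosen in terms of $\mathbf M$ so that $\ovv c\in[0,K]^I$ is no restriction. Along solutions it is never a restriction, by Lemma \ref{lem:decay}. In \cite{FT17} this bound is not repeated in the conclusion of Theorem 1.4, but it is assumed in Lemma 2.5, on which that theorem is based. It cannot be omitted, as Remark \ref{rem:K} shows.
\end{remark}

In \cite{FT18}, inequality \eqref{H} is deduced from $(\mathbf{A2})$ by contradiction. Finding an explicit $H$ for general networks is left open in \cite[Section 5.2]{FT17} and \cite[Remark 1]{FT18}. Our last result supplies one under detailed balance. It is not needed for the two theorems above.

Call a nonempty set $Z\subset\{1,\dots,I\}$ a \emph{siphon} if, for every $r$, it meets either both or neither of the supports of $\alpha^r$ and $\beta^r$. This is the notion of \cite{ADS07}, written for reversible networks. Define $\rho\in[0,1]$ by
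\begin{equation}\label{rho}
\rho^2=\min_{Z\text{ siphon}}\ \min_{y\in\PP}\ \max_{i\in Z}\frac{y_i}{c_{i,\infty}},
\end{equation}
with $\rho=1$ if there is no siphon. For each $Z$ the inner minimum is the value of a linear programme, and so it is attained.

\begin{theorem}[An explicit constant in \eqref{H}]\label{thm:H}
Assume $(\mathbf{A1})$ and $(\mathbf{A2})$. Then $\rho>0$. Let $K\ge\max_ic_{i,\infty}$ and $B=\sqrt{K/c_*}$, and let $\sigma$ be the smallest nonzero singular value of $W$. Put $\delta_0=\rho$, $\delta_{k+1}=\frac12(\delta_k/B)^\gamma$ and $\delta=\delta_I$. Then \eqref{H} holds with
\[
H=\min\left\{\frac{\delta^2}{IB^2},\ \frac{\sigma^2\delta^{2\gamma}}{4B^4}\right\}.
\]
\end{theorem}

Section \ref{sec:2} contains the proof of Theorem \ref{thm:main}. Theorems \ref{thm:chain} and \ref{thm:H} are proved in Sections \ref{sec:3} and \ref{sec:4}, and Section \ref{sec:5} collects some closing comments.

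\section{The general method -- Proof of Theorem \ref{thm:main}}\label{sec:2}

\subsection{Preliminary inequalities}
We use the logarithmic Sobolev inequality (see e.g.\ \cite{DF14,MHM15}): there is a $C_{LSI}>0$, depending only on $\Omega$, such that
\begin{equation}\label{LSI}
\int_\Omega\frac{|\nabla f|^2}{f}\,dx\ge C_{LSI}\int_\Omega h(f|\ovv f)\,dx\qquad\text{for all }f\ge0\text{ with }\sqrt f\in H^1(\Omega).
\end{equation}
We also use the elementary inequalities
\begin{equation}\label{elem}
(\sqrt a-\sqrt b)^2\le h(a|b)\le\frac{(a-b)^2}{b},\qquad (a-b)\log\frac ab\ge4(\sqrt a-\sqrt b)^2 .
\end{equation}
They follow from $\log t\ge2(1-t^{-1/2})$, from $\log t\le t-1$, and from $\log t\ge4(\sqrt t-1)/(\sqrt t+1)$ for $t\ge1$, respectively.

\subsection{Proof of the EED estimate}
The map $F$ is not globally Lipschitz. We only need a bound in one direction, however, and that bound is global. Let $|\cdot|_\infty$ denote the maximum norm.

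\begin{lemma}[Pointwise comparison]\label{lem:key}
Let $B\ge1$ and $L=2\sqrt R\,\gamma(2B)^{\gamma-1}$. Then
\[
|F(z)|\le|F(u)|+L|u-z|_\infty\qquad\text{for all }z\in[0,B]^I\text{ and }u\in[0,\infty)^I .
\]
\end{lemma}

\begin{proof}
On $[0,2B]^I$, the partial derivatives of each monomial in $F$ are nonnegative and sum to at most $\gamma(2B)^{\gamma-1}$. Hence $F$ is $L$-Lipschitz on this cube with respect to $|\cdot|_\infty$, which settles the case $|u-z|_\infty\le B$. Otherwise $F(\one)=0$ gives $|F(z)|\le L|z-\one|_\infty\le LB\le L|u-z|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\D(c)<\infty$. Put $B=\sqrt{K/c_*}\ge1$ and
\[
u(x)=\sqrt{c(x)/c_\infty},\qquad z=\sqrt{\ovv c/c_\infty}\in[0,B]^I,\qquad S=\sum_i\int_\Omega h(c_i|\ovv{c_i})\,dx,\qquad T=\int_\Omega|F(u)|^2\,dx .
\]
By \eqref{LSI} and the last inequality in \eqref{elem},
\begin{equation}\label{p1}
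\D(c)\ge d\,C_{LSI}\,S+4\kappa T .
\end{equation}
The upper bound for $h$ gives $h(\ovv{c_i}|c_{i,\infty})\le(\sqrt{\ovv{c_i}}+\sqrt{c_{i,\infty}})^2(z_i-1)^2\le4K(z_i-1)^2$. Splitting the logarithm and using \eqref{H}, we obtain
\begin{equation}\label{p2}
\E(c|c_\infty)=S+\sum_ih(\ovv{c_i}|c_{i,\infty})\le S+\frac{4K}{H}|F(z)|^2 .
\end{equation}
The lower bound for $h$ gives $\int_\Omega|u-z|^2\,dx\le S/c_*$. Squaring Lemma \ref{lem:key} and integrating over $\Omega$ therefore yields
\begin{equation}\label{p3}
|F(z)|^2\le2T+\frac{2L^2}{c_*}S .
\end{equation}
Insert \eqref{p3} into \eqref{p2}. Since $8KL^2/c_*=8R\gamma^2(4K/c_*)^\gamma$, the result is
\[
\E(c|c_\infty)\le\Bigl(1+\frac{8R\gamma^2(4K/c_*)^\gamma}{H}\Bigr)S+\frac{8K}{H}\,T .
\]
Comparison with \eqref{p1} proves the theorem.
\end{proof}

\begin{remark}
The splitting in \eqref{p2} and the use of \eqref{LSI} are standard \cite{DF14,MHM15,FT17}. The two cases in Lemma \ref{lem:key} are a pointwise counterpart of the domain decomposition in \cite{FL16,FT17,FT18}. The saving comes from centring at $\sqrt{\ovv c}$ and bounding the error by $S$.
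\end{remark}

\subsection{Convergence of solutions}
For completeness we include the usual passage from \eqref{EED} to \eqref{decay}.

\begin{lemma}\label{lem:decay}
Let $c$ be a solution as in Proposition \ref{prop:sol}. Then $\ovv{c_i}(t)\le2\E(c_0|c_\infty)+2c_{i,\infty}$ for a.e.\ $t$. If the hypotheses of Theorem \ref{thm:main} hold and $\ovv c(t)\in[0,K]^I$ for a.e.\ $t$, then \eqref{decay} holds with $\lambda=\Lambda(H,K)$.
\end{lemma}

\begin{proof}
Let $e(t)=\E(c(t)|c_\infty)$. By \eqref{elem} and \eqref{law},
\begin{equation}\label{hell}
\sum_i\bigl\|\sqrt{c_i(t)}-\sqrt{c_{i,\infty}}\bigr\|_{L^2}^2\le e(t)\le e(0),
\end{equation}
which gives the first claim.

By \eqref{law}, $e$ is nonincreasing up to null sets. Thus \eqref{law} and \eqref{EED} give $(1+\lambda(t-s))\,e(t)\le e(s)$ for $s=0$ and a.e.\ $s$, and for a.e.\ $t>s$. For a.e.\ $t$, Fubini's theorem lets us apply this on every interval of almost every partition of $[0,t]$. Letting the mesh tend to zero, we find $e(t)\le e^{-\lambda t}e(0)$. Finally, the Cauchy--Schwarz inequality gives $\|c_i-c_{i,\infty}\|_{L^1}\le2\sqrt K\,\|\sqrt{c_i}-\sqrt{c_{i,\infty}}\|_{L^2}$, and \eqref{decay} follows from \eqref{hell}.
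\end{proof}

\section{A single reaction and enzyme reactions -- Proof of Theorem \ref{thm:chain}}\label{sec:3}

Let $a^\nu\in\mathbb R^I$ have the entries $a_i$ on $J_\nu$ and $0$ elsewhere, so that $\alpha^r=a^{r-1}$ and $\beta^r=a^r$. Two vectors have the same masses \eqref{masses} exactly when their difference has the form
\begin{equation}\label{diff}
\sum_{\nu=0}^Rs_\nu a^\nu\qquad\text{with}\quad\sum_{\nu=0}^Rs_\nu=0 .
\end{equation}
These vectors form the range of $W^\top$. Hence the masses describe $\PP$, and $\PP\subset[0,\gamma M_{\max}]^I$.

\begin{lemma}[Existence of the equilibrium]\label{lem:eq}
If $M_{\min}>0$, then $(\mathbf{A1})$ holds.
\end{lemma}

\begin{proof}
Take a vector $y$ with the prescribed masses. Put $t_\nu=\min_{i\in J_\nu}y_i/a_i$ and $y^0=y-\sum_\nu t_\nu a^\nu$. Then $\sum_\nu t_\nu=M_{\min}$, and $y^0\ge0$ has a zero in every block. So each $\varphi_\nu(t)=(y^0+ta^\nu)^{a^\nu}$ is an increasing homeomorphism of $[0,\infty)$.

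Let $\theta_0=1$ and $\theta_r=\theta_{r-1}k^r_f/k^r_b$. Choose $p>0$ with $\sum_\nu\varphi_\nu^{-1}(\theta_\nu p)=M_{\min}$. Then $c_\infty=y^0+\sum_\nu\varphi_\nu^{-1}(\theta_\nu p)\,a^\nu$ is positive and lies in $\PP$. It balances every reaction because $c_\infty^{a^\nu}=\theta_\nu p$.
\end{proof}

The next lemma reads off signs from the conservation laws, as is done separately for the two systems \eqref{models} in \cite[Lemmas 3.3 and 4.3]{FT17}. Here no cases need to be distinguished.

\begin{lemma}\label{lem:sign}
Inequality \eqref{H} holds on all of $\PP$ with $H=1/(IR)$.
\end{lemma}

\begin{proof}
Write $y-c_\infty$ in the form \eqref{diff}, and put $p_\nu=z^{a^\nu}$. For all $i\in J_\nu$, the number $z_i-1$ has the sign of $s_\nu$. Since $a_i\ge1$, it follows that $z_i$ lies between $1$ and $p_\nu$. Some $s_\nu$ is nonpositive and some is nonnegative, so $\min_\nu p_\nu\le1\le\max_\nu p_\nu$. Therefore, for every $i$,
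\[
|z_i-1|\le\max_\nu p_\nu-\min_\nu p_\nu\le\sum_{r=1}^R|p_{r-1}-p_r|\le\sqrt R\,|F(z)| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
The vectors $a^r-a^{r-1}$ are linearly independent, so every equilibrium has $F(z)=0$. By Lemma \ref{lem:sign} it equals $c_\infty$, which proves uniqueness and $(\mathbf{A2})$. The remaining claims follow from Theorem \ref{thm:main} and Lemma \ref{lem:decay}.
\end{proof}

\begin{remark}
For unit rate constants, as in \cite{FT17}, the rate can be bounded without solving for $c_\infty$. Let $m=\min\{1,M_{\min}/(R+1)\}$. In the proof of Lemma \ref{lem:eq}, some $\varphi_\nu^{-1}(p)$ is at least $m$, so $\kappa=p\ge m^\gamma$. Since $c_\infty^{a^\nu}=p$ for every $\nu$, we also get $c_*\ge(m/\max\{1,K\})^\gamma$.
\end{remark}

\section{Networks without boundary equilibria -- Proof of Theorem \ref{thm:H}}\label{sec:4}

The three steps below adapt familiar tools. The link between siphons and boundary equilibria comes from \cite{ADS07}. Grouping concentrations by size resembles the tiers of \cite{An11}. Step 3 quantifies the uniqueness argument of \cite{HJ72}, and $\sigma$ plays a similar role in the trajectory-dependent bounds of \cite{SLK26}.

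\begin{proof}[Proof of Theorem \ref{thm:H}]
\textbf{Step 1 (Positivity of $\rho$).}
Suppose $\rho=0$. Then for some siphon $Z$ the face $\PP_Z=\{y\in\PP: y_i=0\text{ for }i\in Z\}$ is nonempty. The continuous coercive function $g(y)=\sum_ih(y_i|c_{i,\infty})$ attains its minimum over $\PP_Z$ at some $y$. By $(\mathbf{A2})$, some reaction $r$ is not balanced at $y$. Exchanging its two sides if necessary, we have $(y/c_\infty)^{\alpha^r}>(y/c_\infty)^{\beta^r}$.

Then $y$ is positive on the support of $\alpha^r$. This support therefore misses $Z$, and so does that of $\beta^r$. For small $t>0$, the point $y(t)=y+t(\beta^r-\alpha^r)$ lies in $\PP_Z$ and is positive on both supports, and
\[
\frac{d}{dt}g(y(t))=\log\frac{(y(t)/c_\infty)^{\beta^r}}{(y(t)/c_\infty)^{\alpha^r}}<0 .
\]
This contradicts minimality. Hence $1\ge\delta_0>\delta_1>\dots>\delta_I=\delta>0$.

From now on, let $y\in\PP\cap[0,K]^I$ and $z=\sqrt{y/c_\infty}\in[0,B]^I$.

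\medskip\noindent
\textbf{Step 2 (Some $z_i$ is smaller than $\delta$).}
The $I+1$ sets $Z_k=\{i:z_i<\delta_k\}$, $0\le k\le I$, are nonempty and nested. So $Z_k=Z_{k+1}=:Z$ for some $k<I$. Since $z_i<\rho$ on $Z$, definition \eqref{rho} shows that $Z$ is not a siphon. Hence, for some $r$, exactly one of the two monomials in $F_r$ contains a variable from $Z$. That monomial is at most $\delta_{k+1}B^\gamma=\delta_k^\gamma/2$, while the other is at least $\delta_k^\gamma$. Consequently
\[
|F(z)|\ge\frac{\delta_k^\gamma}{2}\ge\delta\ge\frac{\delta}{\sqrt I\,B}\,|z-\one| .
\]

\medskip\noindent
\textbf{Step 3 (All $z_i$ are at least $\delta$).}
Write $y-c_\infty=W^\top\xi$ with $|\xi|\le|y-c_\infty|/\sigma$. All monomials in $F(z)$ are at least $\delta^\gamma$. Applying the mean value theorem to the logarithm twice, we get
\[
\frac{|y-c_\infty|^2}{K}\le(y-c_\infty)\cdot\log\frac{y}{c_\infty}=2\sum_r\xi_r\bigl(\log z^{\beta^r}-\log z^{\alpha^r}\bigr)\le\frac{2|y-c_\infty|}{\sigma\delta^\gamma}\,|F(z)| .
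\]
Moreover $|y_i-c_{i,\infty}|=c_{i,\infty}(z_i+1)|z_i-1|\ge c_*|z_i-1|$. It follows that $|z-\one|\le2B^2|F(z)|/(\sigma\delta^\gamma)$, which completes the proof.
\end{proof}

\begin{remark}[The bound on the averages is necessary]\label{rem:K}
Consider $\emptyset\rightleftharpoons\mathcal C_1\rightleftharpoons\mathcal C_1+\mathcal C_2$ with unit rates. Here $\PP=[0,\infty)^2$, the only equilibrium is $\one$, and $F(z)=(1-z_1,\,z_1(1-z_2))$. Since $1-z_2=F_2+(1-z_2)F_1$, hypothesis \eqref{H} holds for every $K$. Hypothesis \eqref{H5} holds with $\varepsilon=1/2$ and $H_5=1/5$, because $|F(z)|^2\ge1/5$ when $\min\{z_1,z_2\}\le1/2$.

For the constant states $c=(1/t,t)$ with $t>1$, however,
\[
\D(c)=2(1-1/t)\log t,\qquad \E(c|\one)\ge t\log t-t .
\]
So no $\lambda>0$ makes \eqref{EED} valid on the whole class.
\end{remark}

\section{Summary, further applications and open problems}\label{sec:5}

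The EED estimate follows from the three inequalities \eqref{p1}--\eqref{p3}. Together, Theorems \ref{thm:main} and \ref{thm:H} and Lemma \ref{lem:decay} give an explicit exponential rate for every renormalised solution of every network satisfying $(\mathbf{A1})$ and $(\mathbf{A2})$.

\subsection{Further applications}
Consider a complex balanced network with reactions $\alpha^r\to\beta^r$, and put $\kappa_r=k^rc_\infty^{\alpha^r}$. By \cite{DFT17}, the reaction part of $\D$ is $\sum_r\kappa_r\int_\Omega h(u^{2\alpha^r}|u^{2\beta^r})\,dx$. By \eqref{elem} this is at least $\kappa T$. The proof of Theorem \ref{thm:main} therefore applies with $\kappa/4$ in place of $\kappa$, and gives the reduction of \eqref{EED} to \eqref{H} established in \cite{FT18}.

\subsection{Open problems}
The rates obtained here are not optimal. In particular, when $\gamma>1$ the number $\delta$ in Theorem \ref{thm:H} is doubly exponentially small in $I$, whereas Lemma \ref{lem:sign} gives a polynomial bound for chains. It would be useful to know for which other networks $H$ is polynomial in the size of the network.

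\end{document}
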